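\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\hR}{\mathbb R^n_+}
\newcommand{\Rn}{\mathbb R^{n-1}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singular velocity of the Navier--Stokes equations]{Singular velocity of the Navier--Stokes equations near boundary in the half space: the full range of blow-up rates}
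\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes equations in the half space, driven by a small localized boundary influx that grows like $(1-t)^{-a}$. For every $0<a<1$ and every dimension $n\ge2$, we construct a solution for $t<1$ and find the leading terms of its velocity, normal derivative and pressure near the no-slip part of the boundary. They agree with those of the Stokes flow. The spatial profile of the influx is taken from a dense class of Gevrey functions. If $a<\frac12$, every smooth profile is allowed, and the solution and the estimates continue past $t=1$. The expansion is impossible for $a\ge1$, and the continuation is impossible for $a\ge\frac12$. Chang and Kang had treated the velocity for $a<\frac{3}{4(n+2)}$ and left the normal derivative as an open question.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hR=\{x=(x',x_n):x_n>0\}$, $n\ge2$. We consider the Navier--Stokes equations
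\begin{equation}\label{NS}
u_t-\De u+u\cdot\na u+\na p=0,\qquad \dv u=0\qquad\text{in }\hR\times(0,T),
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{BC}
u|_{t=0}=0,\qquad u|_{x_n=0}=\al\,\phi(t)\,G(x')\,e_n .
\end{equation}
Here $G$ has compact support and $\al>0$ is small. Our interest is in the flow near the no-slip part of the boundary, away from $\supp G$.

The pressure carries a singularity of $\phi$ to every point at once, and the no-slip condition turns it into a singularity in space. Kang \cite{Ka} used this to construct a bounded Stokes flow with unbounded normal derivative. Kang, Lai, Lai and Tsai \cite{KLLT} obtained finite energy Navier--Stokes flows of the same kind, and Seregin and \v Sver\'ak \cite{SS} found an example among shear flows. Further examples appear in \cite{CK20,CK23}.

Chang and Kang \cite{CK} made the velocity itself unbounded. For $\phi(t)=(1-t)^{-a}$ near $t=1$, with $0<a<1$ and $a\ne\frac12$, they gave pointwise estimates of the Stokes velocity, its normal derivative and the pressure. For \eqref{NS} they constructed a solution in a half ball when $a<\frac3{2(n+2)}$, with pointwise estimates of the velocity when $a<\frac3{4(n+2)}$ \cite[Theorem 2.11]{CK}. They asked for Navier--Stokes flows whose normal derivatives obey the pointwise estimates as well \cite[Remark 2.12]{CK}.

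More recent work concerns flow reversal and separation. The papers \cite{CKM,KM} deal with the Stokes system. The paper \cite{CK26} includes \eqref{NS}, but for data that keep the normal derivative bounded. We know of no work that enlarges the above ranges of $a$ or answers the question.

Our objective is to answer it in the whole half space and for the whole range $0<a<1$. The Stokes flow has size $(1-t)^{-a}$ and a boundary layer of thickness $(1-t)^{1/2}$. For $a>\frac12$ the Reynolds number of the layer tends to infinity, so viscosity alone no longer controls the convection term. We work instead with Gevrey norms of conormal derivatives.

Several ideas come from the theory of the inviscid limit: a shrinking radius of regularity \cite{SC}, conormal derivatives \cite{MR}, and analytic norms built from them \cite{WWZ}. Treating the viscous part of the pressure as a perturbation is in the spirit of \cite{LLP}. The additional difficulty here is that the large normal velocity does not vanish on $\supp G$. We keep it in the linear operator, prove an estimate that is uniform in its size, and use the equation to convert its commutators into time derivatives. The precise statements are in the next section.

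\section{Main results}

We write $u=(u',u_n)$, $\na=(\na',\pa_n)$ and
\[
\tau=|1-t|,\qquad \rho=x_n^2+\tau .
\]
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ for $t\le\frac14$ and $\chi=1$ for $t\ge\frac12$. As in \cite{CK}, we take
\begin{equation}\label{phi}
\phi(t)=\chi(t)(1-t)^{-a}\quad(t<1),\qquad \phi(t)=0\quad(t\ge1).
\end{equation}
For $G\in C_c^\infty(\Rn)$, let $h(x)=2\int N(x'-y',x_n)G(y')\,dy'$, where $N$ is the Newtonian kernel, and let $h_0=h(\cdot,0)$. Then $h$ is harmonic, $\pa_nh=G$ on the boundary, and $|\na^jh|\le C_j(1+|x|)^{2-n-j}$ for $j\ge1$. Let
\begin{equation}\label{B}
B(y,t)=\int_0^t\frac{y}{2\sqrt\pi\,(t-s)^{3/2}}\,e^{-\frac{y^2}{4(t-s)}}\phi(s)\,ds
\end{equation}
be the solution of $B_t=B_{yy}$ on the half line with boundary value $\phi$. The leading term of $u'$ will be $\al U$, where
\[
U(x,t)=\phi(t)\na'h(x)-B(x_n,t)\na'h_0(x').
\]

\begin{assumption}\label{ass}
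$G\in C_c^\infty(\Rn)$ is nonnegative, and for every $\ep\in(0,1)$ there is $C$ such that, for all $\beta$ and $j$,
\[
|\pa^\beta G|\le C^{|\beta|+1}|\beta|!^{1+\ep}\,G^{1-\ep},\qquad |\chi^{(j)}|\le C^{j+1}j!^{1+\ep}.
\]
\end{assumption}

We make two comments on this assumption.
\begin{itemize}
\item[(i)] An example is $G=\exp(-e^{1/d})$ where $d=R^2-|x'-x_0'|^2>0$, and $G=0$ elsewhere. On the complex polydisc of radius $c_\ep d^2$ about $x'$, this function is bounded by $G(x')^{1-\ep/2}$. Also $d^{-2j}G^{\ep/2}\le C^{j+1}j!^\ep$. Cauchy's inequality now gives the required bound. A normalized primitive of such a function of one variable serves as $\chi$.
\item[(ii)] The assumption is preserved by finite sums with positive coefficients. Mollifying with the example and taking Riemann sums, we see that every nonnegative test function is a limit, in every $C^j$, of functions $G$ satisfying it.
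\end{itemize}

We call a solution \emph{classical} if it is smooth in the interior and $u,\na u$ are continuous up to the boundary. In the next two theorems $K$ is any compact subset of $\Rn\setminus\supp G$.

\begin{theo}\label{T1}
Let $0<a<1$ and $\de=\frac1{10}\min(a,1-a)$, and suppose that Assumption \ref{ass} holds. For all sufficiently small $\al>0$, the problem \eqref{NS}--\eqref{BC} has a classical solution in $\hR\times(0,1)$ such that, for $x'\in K$, $0\le x_n\le1$ and $0<t<1$,
\begin{align}
|u'-\al U|+|\na'(u'-\al U)|&\le C\al\,\tau^{-a+\de},\label{e1}\\
|\pa_n(u'-\al U)|&\le C\al\big(\rho^{-a-\frac12+\de}+x_n\tau^{-a+\de}\big),\label{e2}\\
|\na p+\al\phi'\na h|&\le C\al\,\tau^{-a-1+\de}.\label{e3}
\end{align}
\end{theo}

\begin{theo}\label{T2}
Let $0<a<\frac12$ and $\de=\frac1{10}\min(a,\frac12-a)$, and let $G\in C_c^\infty(\Rn)$ be arbitrary. For all sufficiently small $\al>0$ there is a distributional solution $u\in L^2(0,2;L^\infty(\hR))$ of \eqref{NS} with the following properties. For $t\ne1$, $u$ and $\na u$ are continuous up to the boundary and \eqref{BC} holds. For $x'\in K$, $0\le x_n\le1$ and $t\in(0,2)\setminus\{1\}$, we have \eqref{e1} and
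\begin{equation}\label{e4}
|\pa_n(u'-\al U)|\le C\al\,\rho^{-a-\frac12+\de},
\end{equation}
and \eqref{e3} holds almost everywhere.
\end{theo}

Neither range of $a$ can be enlarged.

\begin{theo}\label{T3}
Let $\al>0$ and $0\le G\in C_c^\infty(\Rn)$, $G\not\equiv0$. Let $K$ be an open ball in $\Rn$ at positive distance from the convex hull of $\supp G$, and let $Q=K\times(0,1)\times(t_0,1)$.
\begin{itemize}
\item[(i)] If $a\ge1$, no classical solution of \eqref{NS} in $Q$ that vanishes on $x_n=0$ satisfies $|u'-\al U|+|\na'(u'-\al U)|=o(\tau^{-a})$ uniformly as $t\to1$.
\item[(ii)] If $\frac12\le a<1$, a field satisfying \eqref{e1} in $Q$ is not locally square integrable up to $t=1$. Hence it cannot be continued as a distributional solution of \eqref{NS}.
\end{itemize}
\end{theo}

\begin{rem}
Take the geometry of \cite{CK}: $0\le G\not\equiv0$ is supported in $\{y_i<-1\}$ for some $i<n$, and $|x'|,x_n\le\frac12$. Then $\pa_ih\approx1$ and $\pa_n\pa_ih\approx-x_n$, where $\approx$ means that the ratio lies between two positive constants. For small $\tau$, Theorems \ref{T1}, \ref{T2} and Lemma \ref{LB} give the following table, with $c$ small and $C$ large.
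\[
\begin{array}{|l|l|c|}\hline
\text{time}&\text{region}&\al^{-1}\pa_nu_i\approx\\ \hline
t<1,\ a<1& x_n\le c\,\tau^{a/(2+2a)}&\rho^{-a-1/2}\\
& x_n\ge C\tau^{a/(2+2a)}&-x_n\tau^{-a}\\ \hline
t>1,\ a<\frac12& x_n\le c\sqrt\tau&-\tau^{-a-1/2}\\
& C\sqrt\tau\le x_n\le c&x_n^{-1-2a}\\ \hline
\end{array}
\]
For $t<1$ we also get $u_i\approx\al\tau^{-a}\min(1,x_n/\sqrt\tau)$. Thus, near $t=1$, $u_i\in L^r$ exactly when $r<\frac1a$, and $\pa_nu_i\in L^r$ exactly when $r<\frac3{1+2a}$.
\end{rem}

\begin{rem}
With the convection terms deleted, our proofs give the same estimates for the Stokes system, so the two flows have the same leading terms. The table contains the rates of \cite[Theorem 2.6]{CK}, except in its second row. There the potential part $\phi\,\pa_n\pa_ih$ dominates, for the Stokes flow too, and the rate $x_n^{-1-2a}$ stated in the arXiv version of \cite{CK} must be replaced. Likewise, the exponent $\frac3{2a}$ in \cite[Remark 2.7]{CK} should be $\frac1a$.
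\end{rem}

\begin{rem}
We do not know whether Theorem \ref{T1} holds for every smooth $G\ge0$ when $\frac12\le a<1$. Our proof uses the sign, the Gevrey regularity and the factor $G^{1-\ep}$ in Assumption \ref{ass}.
\end{rem}

Section \ref{S3} contains the linear estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Preliminaries}\label{S3}

Let $q>n+1$, and let $q'$ be its conjugate exponent. We denote by $\|\cdot\|_r$ the norm of $L^r(\hR)$, and by $\|\cdot\|$ the $L^q$ norm in space and time over $0<t<T$. Constants do not depend on $\al\le1$, on $T$ or on multi-indices, unless this is indicated.

We recall the $L^q$ theory of the Stokes system in $\hR$ \cite{So,Uk,BM,GS}. The Helmholtz projection $\mathbb P$ is bounded on $L^r$, $1<r<\infty$. In particular, if $\na\pi\in L^q$, then
\begin{equation}\label{var}
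\|\na\pi\|_q\le C\sup\Big\{\int\na\pi\cdot\na\psi:\ \psi\in C_c^\infty(\overline{\hR}),\ \|\na\psi\|_{q'}\le1\Big\}.
\end{equation}
The Stokes semigroup $S(t)$ satisfies, for $j=0,1,2$ and $1<r<\infty$,
\begin{equation}\label{semi}
\|\na^jS(t)\mathbb Pf\|_r\le Ct^{-\frac j2}\|f\|_r,\qquad
\|\na^jS(t)\mathbb P\dv F\|_r\le Ct^{-\frac{j+1}2}\|F\|_r ;
\end{equation}
the second bound follows from the first by duality. Finally, the Stokes system with force $F\in L^q$ and zero initial and boundary data has a unique solution $(w,\na\pi)\in W^{2,1}_q\times L^q$, and
\begin{equation}\label{MR}
\|w_t\|+\|\na^2w\|+\|\na\pi\|\le C\|F\|.
\end{equation}

We also use norms with tangential derivatives:
\[
|f|_j=\|f\|_{L^q(\mathbb R_+;W^{j,q}(\Rn))},\qquad
[f]_j=|f|_j+\sup_{x_n}\|f(\cdot,x_n)\|_{W^{j,q}(\Rn)},\qquad [f]=[f]_5 .
\]
For $j\ge1$, the norm $[f]_j$ controls $j-1$ tangential derivatives of $f$ in $L^\infty$, and
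\begin{equation}\label{tr}
[fg]_j\le C[f]_j[g]_j,\qquad [f]_j\le C|f|_j+C|f|_j^{1-1/q}|\pa_nf|_j^{1/q}.
\end{equation}

\begin{lemm}\label{LB}
{\rm(i)} Let $0<a<1$ and $0\le\eta\le1$. Let $\phi$ vanish for $t\le0$ and satisfy $|\phi^{(j)}|\le C(\tau+\eta)^{-a-j}$ for $j\le2$. Then, uniformly in $\eta$ and $0<t<2$,
\[
|\pa_y^jB(y,t)|\le C(y^2+\tau+\eta)^{-a-j/2},\qquad j\le2 .
\]
{\rm(ii)} Let $\phi$ be given by \eqref{phi}, with $a<1$ or $t<1$. Let $B_\infty$ be the integral \eqref{B} taken over $(-\infty,t)$, with $\phi$ replaced by $(1-s)^{-a}1_{s<1}$. Then $B-B_\infty$ and $\pa_y(B-B_\infty)$ are bounded, and
\begin{equation}\label{Binf}
B_\infty(y,t)=\frac1{\Gamma(a)}\int_0^\infty\la^{a-1}e^{-\la\tau-\sqrt\la\,y}\,d\la\qquad(t<1).
\end{equation}
Moreover $-\pa_yB_\infty\approx(y^2+\tau)^{-a-1/2}$ for $t<1$. For $t>1$, we have $\pa_yB_\infty\approx\tau^{-a-1/2}$ if $y\le c\sqrt\tau$, and $-\pa_yB_\infty\approx y^{-1-2a}$ if $y\ge C\sqrt\tau$.
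\end{lemm}

\begin{proof}
(i) Put $r=y^2+\tau+\eta$. The kernel in \eqref{B} has mass at most one, so the times $s$ with $|1-s|+\eta\ge r/4$ contribute at most $Cr^{-a}$. For the other $s$, either $y^2\ge r/2$ or $t-s\ge r/4$. The kernel is then at most $C/r$, and these times contribute at most $Cr^{-1}r^{1-a}$. The bounds on derivatives follow from the rescaled interior estimates for the heat equation if $y^2\ge r/2$, and from the boundary Schauder estimates otherwise.

(ii) The difference $B_\infty-B$ is the caloric extension of a function that is bounded together with its derivatives. Formula \eqref{Binf} holds because $e^{\la t-\sqrt\la y}$ is the caloric extension of $e^{\la t}$, and it gives the bound for $t<1$. The function $B_\infty$ is parabolically homogeneous of degree $-2a$ about $(0,1)$ and smooth elsewhere. It satisfies $B_\infty(y,1)=c_1y^{-2a}$ and $\pa_yB_\infty(0,1+\tau)=c_2\tau^{-a-1/2}$ with $c_1,c_2>0$. This gives the bounds for $t>1$.
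\end{proof}

In the rest of this section $0<a<1$, $T<1$ and $\mu\ge1$. Hardy's inequality gives, for functions $g$ of $t$,
\begin{equation}\label{Hardy}
\Big\|\mu\tau^{\mu-1}\int_0^tg\,ds\Big\|_{L^q(0,T)}\le\frac{\mu}{\mu-1+1/q}\|\tau^\mu g\|_{L^q(0,T)}\le q\|\tau^\mu g\|_{L^q(0,T)}.
\end{equation}

\begin{lemm}\label{L1D}
Let $b\ge0$, and let $f\in W^{2,1}_q(\mathbb R_+\times(0,T))$ solve $f_t+b\tau^{-a}f_y-f_{yy}=H$ with zero initial and boundary data. Then
\[
\|\mu\tau^{\mu-1}f\|+\|\tau^\mu f_{yy}\|\le C\|\tau^\mu H\|,
\]
where $C$ is independent of $b$ and $\mu$.
\end{lemm}

\begin{proof}
Testing with $|f|^{q-2}f$ gives $\frac d{dt}\|f\|_{L^q_y}\le\|H\|_{L^q_y}$, so \eqref{Hardy} bounds the first term. The function $\tau^\mu f$ solves the same equation with right side $\tau^\mu H-\mu\tau^{\mu-1}f$. It therefore suffices to prove
\begin{equation}\label{unw}
\|f_{yy}\|\le C\|H\|+C\|f/\tau\|.
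\end{equation}

First let the drift be a constant $b_0\ge0$. Extend $f$ and $H$ to the line by
\[
f(-y)=-e^{-b_0y}f(y),\qquad H(-y)=-e^{-b_0y}H(y)\qquad(y>0).
\]
This is the odd extension of $e^{-b_0y/2}f$, which solves an equation with no first order term. Hence the equation holds on the whole line. The extension at most doubles $\|H\|$, because $b_0\ge0$. The substitution $y\mapsto y-b_0t$ and the $L^q$ estimate for the heat equation give $\|f_{yy}\|\le C_q\|H\|$.

In general, take $\la<1$ and a partition of unity $\theta_j(t)$ subordinate to the intervals $\la^{j+1}<\tau<\la^{j-1}$, with $|\theta_j'|\le C_\la/\tau$. On the $j$th interval put $m=(\tau/\la^j)^a$ and use the time variable $s$ with $\pa_s=m\pa_t$. Then
\[
(\pa_s+b\la^{-ja}\pa_y-\pa_y^2)(\theta_jf)=m(\theta_jH+\theta_j'f)+(m-1)\theta_jf_{yy}.
\]
The drift is now constant, and the last term is absorbed if $\la$ is close to $1$. Summing $q$th powers over $j$ gives \eqref{unw}.
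\end{proof}

Now let $0\le G\in C_c^\infty(\Rn)$ and $V=\al\tau^{-a}G(x')$, and consider
\begin{equation}\label{Os}
w_t+V\pa_nw-\De w+\na\pi=F,\qquad\dv w=0,\qquad w|_{t=0}=0,\quad w|_{x_n=0}=0 .
\end{equation}
Since $V$ is bounded for $t\le T$, this system is uniquely solvable in $W^{2,1}_q$ by \eqref{MR}. The next lemma is the key estimate.

\begin{lemm}\label{key}
Let $I_\mu=\{t\in(0,1):\al\tau^{1-2a}>\mu\}$. If $\al$ is small, independently of $\mu$ and $T$, then
\begin{equation}\label{keyest}
\Big\|\tau^\mu\Big(\frac\mu\tau|w|+\sqrt{\frac\mu\tau}\,|\na w|+|\na^2w|+|\na\pi|\Big)\Big\|\le C\|\tau^\mu F\|+C\|1_{I_\mu}\tau^\mu\na'^2w\|,
\end{equation}
where $C$ is independent of $\mu$.
\end{lemm}

\begin{proof}
The term with $\na w$ follows from the others by $\|\na w\|_q^2\le C\|w\|_q\|\na^2w\|_q$.

\emph{Step 1: times outside $I_\mu$.} Suppose first that $V=0$. Then \eqref{semi} and \eqref{Hardy} give $\|\mu\tau^{\mu-1}w\|\le C\|\tau^\mu F\|$. Applying \eqref{MR} to $\tau^\mu w$, we obtain \eqref{keyest} without its last term. In general, $(0,T)\setminus I_\mu$ is an initial interval, on which $V\le C\sqrt{\al\mu/\tau}$. On it we move $V\pa_nw$ to the right side and absorb it. So the left side of \eqref{keyest}, restricted to this interval, is at most $C\|\tau^\mu F\|$.

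\emph{Step 2: the pressure.} Fix a time and test \eqref{Os} with $\na\psi$, for $\psi$ as in \eqref{var}. The terms $w_t$ and $\De'w$ drop out. Integration by parts and $\pa_nw_n=-\na'\cdot w'$ give
\[
\int V\pa_nw\cdot\na\psi=\int(\na'V\cdot w')\,\pa_n\psi .
\]
The field $\pa_n^2w$ is divergence free, so $\int\pa_n^2w\cdot\na\psi$ depends only on the trace of $\psi$. We may thus replace $\psi$ by $\psi(x',Lx_n)$ in this integral, which gives
\[
\Big|\int\pa_n^2w\cdot\na\psi\Big|\le L^{-1/q'}\|\pa_n^2w'\|_q+L^{1/q}\|\pa_n\na'\cdot w'\|_q .
\]
The Dirichlet estimate $\|\na^2w\|_q\le C\|\De w\|_q$, rescaled in $x_n$, yields $\|\pa_n\na'w\|_q\le\theta\|\pa_n^2w\|_q+C_\theta\|\na'^2w\|_q$ for every $\theta>0$. Taking $L$ large, we conclude that for every $\theta>0$
\begin{equation}\label{pr}
\|\na\pi\|_q\le C\|F\|_q+C\al\tau^{-1}\|w\|_q+\theta\|\pa_n^2w\|_q+C_\theta\|\na'^2w\|_q .
\end{equation}

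\emph{Step 3.} Apply Lemma \ref{L1D} to the components of $w$ for each $x'$, with $b=\al G(x')$, and integrate in $x'$:
\[
\|\mu\tau^{\mu-1}w\|+\|\tau^\mu\pa_n^2w\|\le C\|\tau^\mu(F-\na\pi+\De'w)\|.
\]
On the right we use Step 1 outside $I_\mu$ and \eqref{pr} in $I_\mu$. For small $\theta$ and $\al$, the terms with $\pa_n^2w$ and $w$ are absorbed. The Dirichlet estimate and \eqref{pr} then bound $\na^2w$ and $\na\pi$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We fix $\ep=\de/10$ and $q=(n+2)/\ep$.

\subsection{The linear problem in Gevrey norms}
Consider the commuting vector fields
\[
Z_0=\tau^a\pa_t,\qquad Z_j=\pa_j\ \ (1\le j<n),\qquad Z_n=x_n\pa_n .
\]
For a scalar $f$ and $\ga=(\ga_0,\dots,\ga_n)$, put $f^\ga=Z^\ga f$. For a vector field $v$, define $v^\ga$ in the same way, but with $Z_n-1$ in place of $Z_n$ in the last component. Bold letters denote formal series, such as $\bs v=\sum_\ga v^\ga\xi^\ga/\ga!$. Since $Z_n\pa_n=\pa_n(Z_n-1)$, the series of $\dv v$, $v\cdot\na w$, $\pa_nv$ and $\na p$ are, respectively,
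\begin{equation}\label{rules}
\dv\bs v,\qquad \bs v\cdot\na\bs w,\qquad e^{-\xi_n}\pa_n\bs v,\qquad(\na'\bs p,\ e^{-2\xi_n}\pa_n\bs p).
\end{equation}

For a small $\ka>0$ set
\[
c_\ga(t)=\frac{(\ka\tau^{1-a})^{\ga_0}(\ka^2\tau^\ep)^{|\ga|-\ga_0}}{\ga!\,|\ga|!^\ep},\qquad M_\ga=|\ga|+1,\qquad\|f\|_\ga=\|c_\ga\tau^{1+a}f\| .
\]
The weight $c_\ga\tau^{1+a}$ is a constant multiple of $\tau^{\mu_\ga}$, where $\max(1,\ep M_\ga)\le\mu_\ga\le2M_\ga$. With $\iota_j$ denoting the unit multi-indices, we have
\begin{gather}
\binom{\beta+\si}{\beta}c_{\beta+\si}=\binom{|\beta|+|\si|}{|\beta|}^{-\ep}c_\beta c_\si,\label{c1}\\
c_\ga\le\ka^{-1}\tau^{a-1}M_\ga^{1+\ep}c_{\ga+\iota_0},\qquad c_\ga\le\ka^{-2}\tau^{-\ep}M_\ga^{1+\ep}c_{\ga+\iota_j}\quad(1\le j\le n).\label{c2}
\end{gather}
Define
\[
X_\ga(v)=\Big\|\frac{M_\ga}\tau|v^\ga|+\sqrt{\frac{M_\ga}\tau}\,|\na v^\ga|+|\na^2v^\ga|\Big\|_\ga,\qquad X(v)=\sum_\ga X_\ga(v),
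\]
\[
Y(\bs f)=\sum_\ga\|f^\ga\|_\ga,\qquad\mathcal M(\bs m)=\sum_\ga\sup_{x,t}c_\ga|m^\ga| .
\]
By \eqref{c1}, $Y(\bs m\bs f)\le\mathcal M(\bs m)Y(\bs f)$. Since $\pa_tv^\ga=\tau^{-a}v^{\ga+\iota_0}$, \eqref{c2} gives
\begin{equation}\label{dt}
\|\pa_tv^\ga\|_\ga\le\ka^{-1}M_\ga^\ep X_{\ga+\iota_0}.
\end{equation}

\begin{prop}\label{Plin}
Let $\ka$ be small, and let $\al$ be small depending on $\ka$. Let $T=1$, and suppose that $f=0$ for $t\le\frac14$ and $Y(\bs f)<\infty$. Then the solution $(v,p)$ of \eqref{Os} with force $f$ satisfies $X(v)\le CY(\bs f)$.
\end{prop}

\begin{proof}
It suffices to prove the estimate for $T<1$. In this proof the constants do not depend on $\ka$.

Multiply the equation by $\nu=\tau^a$. The transport part becomes $Z_0+\al G\pa_n$, which commutes with $Z_0$. Apply $Z^\ga$, use \eqref{rules}, and divide by $\nu$. With $\bs m=\bs\nu/\nu$ and $\bs\pi=\bs m\bs p$, we get
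\begin{equation}\label{series}
\pa_t\bs v+V\pa_n\bs v-\De\bs v+\na\bs\pi=\bs m\bs f-\bs D+\bs R,\qquad\dv\bs v=0,
\end{equation}
where
\begin{align*}
\bs D&=\al\tau^{-a}(e^{-\xi_n}\bs G-G)\,\pa_n\bs v,\\
\bs R&=(\bs m-1)\De'\bs v+(e^{-2\xi_n}\bs m-1)\pa_n^2\bs v+(1-e^{-2\xi_n})\pa_n\bs\pi\,e_n .
\end{align*}
The coefficients $D^\ga$ and $R^\ga$ involve only indices of order less than $|\ga|$. We use induction on $|\ga|$ and difference quotients along the flows of the $Z_j$. For $Z_n$ this flow is $v\mapsto(v',e^{-s}v_n)(x',e^sx_n)$, which preserves the boundary and divergence conditions. It follows that $(v^\ga,\na\pi^\ga)\in W^{2,1}_q\times L^q$, with zero initial and boundary data.

For the rest of the proof we include $\|\na\pi^\ga\|_\ga$ in $X_\ga$, and write $Y=Y(\bs f)$. Lemma \ref{key} gives
\begin{equation}\label{level}
X_\ga\le C\|(\bs m\bs f-\bs D+\bs R)^\ga\|_\ga+C\|1_{I_{\mu_\ga}}\na'^2v^\ga\|_\ga .
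\end{equation}
Since $|Z_0^j\nu|\le j!\,\tau^{-(1-a)j}\nu$, we have $\mathcal M(\bs m-1)\le2\ka$. Also $\mathcal M(e^{-2\xi_n}-1)\le C\ka^2$. Hence
\begin{equation}\label{Rest}
Y(\bs m\bs f)\le2Y,\qquad Y(\bs R)\le C\ka X .
\end{equation}

Next we treat $\bs D$. For $\beta\ne0$, the binomial coefficient on the right of \eqref{c1} is at least $M_\si$. The coefficient of index $\beta$ in $e^{-\xi_n}\bs G$ is zero if $\beta_0>0$, and otherwise is plus or minus a derivative of $G$ of order at most $|\beta|$. By Assumption \ref{ass}, its product with $c_\beta$ is at most
\[
C(C\ka^2)^{|\beta|}\frac{|\beta|!}{\beta!}\,\tau^\ep G^{1-\ep}.
\]
We sum over $\beta\neq0$ and note that $\al\tau^{-a}\tau^\ep G^{1-\ep}\le V^{1-\ep}\le1+V$. This yields
\begin{equation}\label{Dest}
Y(\bs D)\le C\ka^2\sum_\si M_\si^{-\ep}\|(1+V)\pa_nv^\si\|_\si .
\end{equation}

We first check that $X$ and $Y(\bs D)$ are finite. As $T<1$, all but finitely many $\ga$ satisfy $I_{\mu_\ga}\cap(0,T)=\emptyset$ and $V\le\sqrt{M_\ga/\tau}$ on $(0,T)$. The bounds \eqref{Rest} and \eqref{Dest} hold also for the partial sums over $|\ga|\le J$. Summing \eqref{level}, we find that the partial sums $X^J$ satisfy
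\[
X^J\le CY+C\ka X^J+C(T,v).
\]
Thus $X<\infty$, and then $Y(\bs D)<\infty$ by \eqref{Dest}.

To obtain a bound independent of $T$, we solve \eqref{series} for $V\pa_nv^\si$ and insert the result in \eqref{Dest}. The factor $M_\si^{-\ep}$ cancels the loss in \eqref{dt}, so
\[
Y(\bs D)\le C\ka^2\big(Y+Y(\bs D)+\ka^{-1}X\big),\qquad\text{and hence}\qquad Y(\bs D)\le C\ka(X+Y).
\]
Finally, if $I_{\mu_\ga}$ is not empty, then $a>\frac12$, and on this set $\ep M_\ga\le\al\tau^{1-2a}$. Since $(2a-1)(1+2\ep)\le1-2\ep$, two applications of \eqref{c2} give, for $1\le i,j<n$,
\[
\|1_{I_{\mu_\ga}}\pa_i\pa_jv^\ga\|_\ga\le C\ka^{-4}\sup_{I_{\mu_\ga}}\big(M_\ga^{1+2\ep}\tau^{1-2\ep}\big)X_{\ga+\iota_i+\iota_j}\le C\al\ka^{-4}X_{\ga+\iota_i+\iota_j}.
\]
Summing \eqref{level}, we arrive at $X\le CY+C(\ka+\al\ka^{-4})X$. This proves the proposition.
\end{proof}

\subsection{Construction of the solution}
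From now on $T=1$, and constants may depend on $\ka$. Let $\mathcal X$ be the Banach space of divergence free fields with $X(v)<\infty$ that vanish on $x_n=0$ and for $t\le\frac14$.

\begin{lemm}\label{Lbil}
For $v,w\in\mathcal X$ we have $Y(\bs v\cdot\na\bs w)\le CX(v)X(w)$.
\end{lemm}

\begin{proof}
Write $|Zv|=|v|+\sum_{j=1}^n|Z_jv|$ and
\[
L_\ga(v)=\sup_{x,t}\,c_\ga\tau^{a+\ep}\big(|v^\ga|+\sqrt\tau\,|\na v^\ga|+\tau^\ep|Zv^\ga|\big).
\]
The rescaled embedding of $W^{1,q}$ into $L^\infty$ on the slab $\hR\times(t-\tau,t)$ reads
\[
\|\varphi(t)\|_\infty\le C\tau^{-\frac{n+2}{2q}}\big\||\varphi|+\sqrt\tau\,|\na\varphi|+\tau|\varphi_t|\big\| .
\]
Apply it to $\varphi=c_\ga\tau^av^\ga$ and to $\varphi=c_\ga\tau^{a+1/2}\na v^\ga$. By \eqref{c2}, the last norm is at most $CM_\ga(X_\ga+X_{\ga+\iota_0})$ in both cases. Using \eqref{c2} once more for $Zv^\ga$, we obtain
\begin{equation}\label{Linf}
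\sum_\ga M_\ga^{-3}L_\ga(v)\le CX(v).
\end{equation}
Put $\tilde X_\ga=X_\ga+\sum_{j=1}^nX_{\ga+\iota_j}$. The definition of $X_\ga$ and \eqref{c2} give
\begin{equation}\label{high}
\big\|1_{\{M_\ga\tau\ge1\}}\big(\tau^{-\frac32}|v^\ga|+\tau^{-1}|\na v^\ga|\big)\big\|_\ga+\big\|1_{\{M_\ga\tau<1\}}\tau^{2\ep-1}|Zv^\ga|\big\|_\ga\le C\tilde X_\ga(v).
\end{equation}
Since $v_n^\beta=-\int_0^{x_n}\na'\cdot(v^\beta)'\,dy$, we have $\|v_n^\beta/x_n\|_r\le C\|\na'v^\beta\|_r$ for $r=q,\infty$. Hence, for $\{r_1,r_2\}=\{q,\infty\}$,
\[
\|v^\beta\cdot\na w^\si\|_q\le C\min\big(\|v^\beta\|_{r_1}\|\na w^\si\|_{r_2},\ \|Zv^\beta\|_{r_1}\|Zw^\si\|_{r_2}\big).
\]
Let $\ga$ be the index of the factor taken in $L^q$. We use the first alternative when $M_\ga\tau\ge1$ and the second otherwise. Since $a+4\ep\le1$, \eqref{high} yields, for all $\beta$ and $\si$,
\begin{equation}\label{two}
\|c_\beta v^\beta\cdot\na w^\si\|_\si\le CL_\beta(v)\tilde X_\si(w),\qquad\|c_\si v^\beta\cdot\na w^\si\|_\beta\le C\tilde X_\beta(v)L_\si(w).
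\end{equation}
We take the first bound if $|\beta|\le|\si|$ and the second otherwise. The factor in \eqref{c1} is at most $2^{-\ep\min(|\beta|,|\si|)}$, which absorbs the power of $M$ in \eqref{Linf}. Summation completes the proof.
\end{proof}

We lift the boundary data by $\ell=\al\phi(t)E(x)$, where
\[
E(x)=\la^{1-n}\,G\Big(\frac{x'}\la\Big)\Big(\frac{x_nx'}{\la^2},\ 1\Big),\qquad\la=\la(x_n)=\sqrt{1+x_n^2}.
\]
A direct computation gives $\dv E=0$ and $E(x',0)=Ge_n$. The ratio $\la(e^sx_n)/\la(x_n)$ is holomorphic in $|s|\le\frac14$ and bounded above and below there, uniformly in $x_n$. Gevrey bounds are preserved under composition with uniformly analytic maps. Therefore, if $\supp G\subset\{|x'|\le R\}$,
\[
|Z^\ga\na^jE|\le C^{|\ga|+1}|\ga|!^{1+\ep}\la^{1-n}1_{\{|x'|\le R\la\}}\qquad(j\le2),
\]
and $\la^{1-n}1_{\{|x'|\le R\la\}}\in L^q\cap L^\infty$. In the same way,
\[
|Z_0^j\phi|+\tau|Z_0^j\phi'|\le C^{j+1}j!^{1+\ep}\tau^{-a-(1-a)j}.
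\]
These constants do not depend on $\ka$. We now fix $\ka$ so small that the corresponding series converge and Proposition \ref{Plin} applies.

Put $b=\ell-\al\phi Ge_n$ and $f_0=-\ell_t+\De\ell-\ell\cdot\na\ell$. Then $u=\ell+v$ solves \eqref{NS}--\eqref{BC} if $v$ solves \eqref{Os} with the force
\[
f_0-v\cdot\na\ell-b\cdot\na v+(1-\chi)V\pa_nv-v\cdot\na v .
\]
The bounds on $E$ and $\phi$ give
\[
Y(\bs f_0)+\mathcal M(\tau^a\na\bs\ell)+\sum_\beta L_\beta(b)\le C\al .
\]
The field $b$ is divergence free and vanishes on the boundary, so the first bound in \eqref{two} applies to $b\cdot\na v$. The function $(1-\chi)V$ is supported in $t\le\frac12$, and its series has $\mathcal M$-norm at most $C\al$. Thus the three linear terms in the force have $Y$-norm at most $C\al X(v)$.

By Proposition \ref{Plin} and Lemma \ref{Lbil}, the resulting map is a contraction on a ball $X(v)\le C\al$ of $\mathcal X$ when $\al$ is small. Its fixed point gives a classical solution.

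Sobolev's inequality in $t$ on $(t-\tau,t)$ gives
\[
\|\na^jv^\ga(t)\|_q\le C_\ga\al\,\tau^{-a-\frac j2-(|\ga|+1)\ep}\qquad(j\le2,\ \ga_0=0).
\]
We use this for $|\ga|\le6$, together with \eqref{tr} and $8\ep\le\de$, and obtain
\begin{gather}
[u]+\sqrt\tau\,[\pa_nu]\le C\al\tau^{-a-\de},\label{H}\\
[x_n\pa_nu]\le C\al\tau^{-a-\de}.\label{H2}
\end{gather}

\subsection{Estimate of pressure}\label{Sp}
Of the bounds just proved, this subsection uses only \eqref{H}. Put
\[
z=u-\al\phi\na h,\qquad P=p+\al\phi'h,\qquad\Lambda=\tau^{-a-\frac12-\de}+\tau^{-2a-2\de}.
\]
Then $z_t-\De u+u\cdot\na u+\na P=0$, $\dv z=0$, and $z_n=0$ on the boundary. Hence, for $\psi$ as in \eqref{var},
\[
\int\na P\cdot\na\psi=\int(\De u-u\cdot\na u)\cdot\na\psi .
\]
Let $g(x')=(\pa_nu'-\na'u_n)(x',0)$. Since $\De u_n=-\na'\cdot g$ on the boundary,
\[
\int\De u\cdot\na\psi=\int_{\Rn}\psi(x',0)\,\na'\cdot g\,dx'=-\int e^{-x_n}\big(g\cdot\na'\psi+(\na'\cdot g)\,\pa_n\psi\big).
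\]
As $\pa_nu_n=-\na'\cdot u'$, the only normal derivative in $u\cdot\na u$ occurs in $u_n\pa_nu'$. Since $u'=0$ on the boundary,
\[
\int u_n\pa_nu'\cdot\na'\psi=\int(\na'\cdot u')\,u'\cdot\na'\psi+\int\na'\cdot(u_nu')\,\pa_n\psi .
\]
We apply \eqref{var} to $P$ and its tangential derivatives, and find
\[
|\na P|_4\le C([\pa_nu]+[u]^2+\al\tau^{-a})\le C\al\Lambda .
\]
This also controls $\pa_n\na'P$. For $\pa_n^2P$, the equation $\De P=-\sum_{i,j\le n}\pa_iu_j\pa_ju_i$ can be written as
\[
\pa_n\big(\pa_nP+2u'\cdot\na'u_n\big)=-\De'P-\sum_{i,j<n}\pa_iu_j\pa_ju_i-(\na'\cdot u')^2-2u'\cdot\na'(\na'\cdot u').
\]
Therefore \eqref{tr} gives
\begin{equation}\label{P}
[\na P]_3\le C\al\Lambda\le C\al\tau^{-a-1+\de},
\end{equation}
which proves \eqref{e3}.

\subsection{Estimate of $u$}
Let $x'\notin\supp G$. Then $u_n=-\int_0^{x_n}\na'\cdot u'\,dy$, so
\begin{equation}\label{un}
|\na'^ju_n|\le C\al\,x_n\tau^{-a-\de}\qquad(j\le2).
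\end{equation}
The function $e=u'-\al U$ vanishes for $x_n=0$ and for $t=0$, and
\[
(\pa_t-\pa_n^2)e=\De'u'-u\cdot\na u'-\na'P+\al\phi\,\pa_n^2\na'h .
\]
By \eqref{H}--\eqref{un}, the right side and its tangential gradient are bounded by $C\al\tau^{-a-1+\de}$. We fix $x'$ and use the Dirichlet heat kernel of the half line. Since $\de<a$, we obtain
\begin{gather}
|e|+|\na'e|\le C\al\int_0^t(1-s)^{-a-1+\de}ds\le C\al\tau^{-a+\de},\notag\\
|\pa_ne|\le C\al\int_0^t(t-s)^{-\frac12}(1-s)^{-a-1+\de}ds\le C\al\tau^{-k},\qquad k:=a+\tfrac12-\de .\label{E}
\end{gather}
The first line is \eqref{e1}.

\subsection{Estimate of $\pa_nu$}\label{Sg}
It remains to replace $\tau$ by $\rho$ in \eqref{E}. We use only \eqref{H}, its consequences \eqref{P} and \eqref{un}, the bound \eqref{E} for $x_n\le2$, and Lemma \ref{LB}(i). In view of Section \ref{S5}, we also allow classical solutions on $0<t<2$.

Let $\omega=(\pa_iu_j-\pa_ju_i)_{i,j}$. Let $\omega^0$ be the antisymmetric matrix with $\omega^0_{ni}=-\al B_y(x_n,t)\,\pa_ih_0$ and $\omega^0_{ij}=0$ for $i,j<n$. Put $W=\omega-\omega^0$. Then
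\begin{equation}\label{split}
\pa_n(u_i-\al U_i)=W_{ni}+\pa_iz_n\qquad(i<n).
\end{equation}
We estimate the two terms separately.

\smallskip
\emph{The term $W$.} By \eqref{H} and \eqref{E}, $|W|\le C\al\tau^{-k}$ for $x'\notin\supp G$ and $x_n\le2$. We claim that
\begin{equation}\label{W}
|W|\le C\al\rho^{-k}\qquad(x'\in K,\ x_n\le1).
\end{equation}
Let $\mathcal D=\pa_t+u\cdot\na-\De$ and $A=(\pa_iu_j)_{i,j}$, so that $\mathcal D\omega=(A^T)^2-A^2$. Write $A=A_1+J$, where $J$ has the same last row as $\omega$ and is zero elsewhere. Then
\[
J^2=0,\qquad|A_1|\le C|\na'u|,\qquad|J|+|A_1-A_1^T|\le C|\omega| .
\]
It follows that $|\mathcal D\omega|\le C|\na'u||\omega|$. Since $a+\de\le1-2\de$, Lemma \ref{LB}(i), \eqref{H} and \eqref{un} give $|\mathcal D\omega^0|\le C\al\tau^{-1+2\de}\rho^{-a-1/2}$. Hence, where $W\ne0$,
\begin{equation}\label{sub}
\mathcal D|W|\le|\mathcal DW|\le C_1\tau^{-1+\de}\big(|W|+\al\rho^{-k}\big).
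\end{equation}

Fix $(x_0,t_0)$ with $x_0'\in K$ and $d:=x_{0,n}\in(0,1]$. We may assume $|1-t_0|<c_0d^2$, with $c_0$ small and chosen below, because otherwise $\rho\le C\tau$ at this point. Let $R=\frac12\operatorname{dist}(K,\supp G)$, $t_1=1-c_0d^2$, and
\[
\zeta=1-\frac{|x'-x_0'|^2}{R^2}-\frac{4(x_n-d)^2}{d^2}-C_2\int_{t_1}^t|1-s|^{-1+\de}ds,\qquad\Sigma=d^2\zeta^2+L(1-t).
\]
Consider the region
\[
\mathcal O=\{t_1<t\le t_0:\ \zeta>0,\ d^2\zeta^2>2L(t-1)\}.
\]
In $\mathcal O$ we have $\frac d2\le x_n\le\frac{3d}2$, $\Sigma\ge\frac12d^2\zeta^2$ and $|\na\zeta|^2+|\De\zeta|\le Cd^{-2}$. By \eqref{H} and \eqref{un}, we can fix $C_2$ so that $(\pa_t+u\cdot\na)\zeta\le0$. Then $\mathcal D\Sigma\le-L+C$ and $|\na\Sigma|^2\le C\Sigma$. For a large fixed $L$ this gives
\[
\mathcal D\Sigma^{-k}=-k\Sigma^{-k-1}\mathcal D\Sigma-k(k+1)\Sigma^{-k-2}|\na\Sigma|^2\ge0 .
\]
Now choose $c_0\le1/(16L)$ so small that $\zeta(x_0,t_0)\ge\frac12$. Then $(x_0,t_0)\in\mathcal O$ and $\Sigma(x_0,t_0)\ge d^2/8$. Moreover, $\Sigma\le C\rho$ in $\mathcal O$. On the lateral boundary of $\mathcal O$ we have $\Sigma=L\tau$, and at $t=t_1$ we have $\Sigma\le C\tau$. Consequently, for large $C_3$,
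\[
C_3\,\al\,\Sigma^{-k}\exp\Big(2C_1\int_{t_1}^t|1-s|^{-1+\de}ds\Big)
\]
is a supersolution of \eqref{sub} that dominates $|W|$ on the parabolic boundary of $\mathcal O$. We apply the maximum principle for $t\le1$ and then, if $t_0>1$, for $t\ge1$. It gives $|W(x_0,t_0)|\le C\al d^{-2k}$, and \eqref{W} follows.

\smallskip
\emph{The term $\na'z_n$.} We have $z_n=-\na'\cdot\int_0^{x_n}z'\,dy$ and
\[
\pa_t\int_0^{x_n}z'\,dy=\big(\pa_nu'-u_nu'\big)\Big|_{y=0}^{y=x_n}+\int_0^{x_n}\big(\De'u'-\na'\cdot(u'\otimes u')-\na'P\big)\,dy .
\]
Take two tangential derivatives and use \eqref{H}, \eqref{P} and \eqref{un}. For $x'\in K$ we get
\begin{equation}\label{zn}
|\na'z_n|\le C\al\int_0^t\big(|1-s|^{-a-\frac12-\de}+x_n\Lambda(s)\big)\,ds .
\end{equation}
For $t<1$, the right side is at most $C\al(1+\tau^{\frac12-a-2\de}+x_n\tau^{-a+\de})$. If $x_n\ge\tau^{\frac12-3\de}$, the middle term is bounded by the last one. Otherwise $\rho\le2\tau^{1-6\de}$, and since $\de\le\frac1{20}$, the middle term is at most $C\rho^{-k}$. Together with \eqref{split} and \eqref{W}, this proves \eqref{e2} and completes the proof of Theorem \ref{T1}. \qed

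\section{Proof of Theorem \ref{T2}}\label{S5}

Fix $q>\max(n+1,1/\de)$. For $0<\eta\le\frac12$, we replace $\phi$ by the smooth function $\phi_\eta=\chi(\tau/\eta)\phi$. It satisfies the hypothesis of Lemma \ref{LB}(i). We define $B$ and $U$ with $\phi_\eta$ and write $\tau_\eta=\tau+\eta$. No constant below depends on $\eta$.

\subsection{Construction for smooth data}
Let $\theta\in C_c^\infty([0,3))$ equal $1$ on $[0,2]$, and put
\[
\Psi(y,t)=\theta(y)\int_0^yB(y_1,t)\,dy_1,\qquad w=\phi_\eta\na h-\big(\Psi_y(x_n,t)\na'h_0,\ -\Psi(x_n,t)\De'h_0\big).
\]
Then $\dv w=0$, $w=\phi_\eta Ge_n$ on the boundary, and $w'=U$ for $x_n\le2$. Moreover,
\[
\Psi_t-\Psi_{yy}=-\theta B_y(0,t)-2\theta'B-\theta''\int_0^yB\,dy_1 .
\]
By Lemma \ref{LB}(i), $w$ and the remainder $R=(\pa_t-\De)w-\phi_\eta'\na h$ satisfy
\[
[w]+\sqrt{\tau_\eta}\,\big([\na w]+[R]\big)\le C\tau_\eta^{-a}.
\]
We look for $u=\al w+v$, where
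\begin{equation}\label{mild}
v(t)=-\int_0^tS(t-s)\,\mathbb P\big(\al R+\dv(u\otimes u)\big)(s)\,ds .
\end{equation}
We use the norm $\|v\|_*=\sup_{0<t<2}\tau_\eta^{a-\de}([v]+\sqrt{\tau_\eta}\,[\na v])$. Tangential derivatives commute with $S(t)\mathbb P$. So \eqref{semi} and \eqref{tr} give, for $j=0,1$ and $t<2$,
\[
[\na^jS(t)\mathbb Pf]\le Ct^{-\frac j2-\de}[f],\qquad[\na^jS(t)\mathbb P\dv F]\le Ct^{-\frac{j+1}2-\de}[F].
\]
We also use the elementary bound
\[
\int_0^t(t-s)^{-b_1}\tau_\eta(s)^{-b_2}ds\le C\tau_\eta^{-b_3}\qquad(0\le b_1,b_2<1,\ \ b_3>0,\ \ b_3\ge b_1+b_2-1).
\]
It shows that the term $\al R$ in \eqref{mild} contributes at most $C\al$ to $\|v\|_*$.

If $\|v\|_*\le C\al$, then $[u\otimes u]+\sqrt{\tau_\eta}\,[u\cdot\na u]\le C\al^2\tau_\eta^{-2a}$. Since $2\de\le\frac12-a$, the nonlinear term contributes to $[v]$ at most
\[
C\al^2\int_0^t(t-s)^{-\frac12-\de}\tau_\eta(s)^{-2a}ds\le C\al^2\tau_\eta^{-a+\de}.
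\]
For $[\na v]$, we split the integral at $s=t-\tau_\eta/2$. On the earlier part we use the divergence form, which costs a further factor $(t-s)^{-1/2}\le C\tau_\eta^{-1/2}$. On the later part $\tau_\eta(s)\approx\tau_\eta(t)$, and we use $u\cdot\na u$. This part contributes
\[
C\al^2\tau_\eta^{\frac12-\de}\tau_\eta^{-2a-\frac12}\le C\al^2\tau_\eta^{-a-\frac12+\de}.
\]
The same bilinear bounds apply to differences. For small $\al$, \eqref{mild} therefore has a solution with $\|v\|_*\le C\al$. Since $\eta>0$, the norms $[u]$ and $[\na u]$ are bounded in time. By \eqref{MR} and the usual bootstrap, $u=u_\eta$ is a classical solution on $(0,2)$, with $\na P\in L^q$.

\subsection{Estimates and passage to the limit}
The bound on $\|v\|_*$ gives \eqref{e1} and \eqref{H}, and also \eqref{E} for $x_n\le2$. Subsections \ref{Sp} and \ref{Sg} then give \eqref{P}, \eqref{W} and \eqref{zn}. Since $a+\frac12+\de<1$, the function $\Lambda$ is now integrable on $(0,2)$. Thus \eqref{zn} reads $|\na'z_n|\le C\al$, and \eqref{e4} follows from \eqref{split}.

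Away from $t=1$, the fields $(\pa_t-\De)u_\eta$ are bounded uniformly in $\eta$, and the boundary data are uniformly smooth. By the regularity theory of the heat equation, $u_\eta$ and $\na u_\eta$ are locally equicontinuous there, up to the boundary. A subsequence converges as $\eta\to0$. We also have the integrable bounds $|u_\eta|^2\le C\tau^{-2a}$ and $|\na P_\eta|\le C\Lambda$. Hence the limit solves \eqref{NS} in the sense of distributions on $(0,2)$, with $p=P-\al\phi'h$, where $\phi'$ is the distributional derivative. All the estimates pass to the limit. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

(i) Suppose that such a solution exists. For $\la\to0$, $y\ge0$ and $s<0$, put
\[
(\tilde u',\tilde u_n,\tilde p)(x',y,s)=\big(\la^{2a}u',\ \la^{2a-1}u_n,\ \la^{4a}p\big)(x',\la y,1+\la^2s).
\]
The field $\tilde u$ is divergence free in $(x',y)$ and vanishes at $y=0$. By the hypothesis and Lemma \ref{LB}(ii), it converges locally uniformly to
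\[
\bar u=\Big(fH,\ -(\na'\cdot H)\int_0^yf\,dy_1\Big),\qquad H=\al\na'h_0,\quad f=(-s)^{-a}-B_\infty(y,1+s).
\]
With $\mathcal L=\pa_s-\pa_y^2-\la^2\De'$, the equations become
\[
\la^{2a-2}\mathcal L\tilde u'+\dv(\tilde u\otimes\tilde u')+\na'\tilde p=0,\qquad\la^{2a}\mathcal L\tilde u_n+\la^2\dv(\tilde u\,\tilde u_n)+\pa_y\tilde p=0 .
\]
The second equation shows that $\pa_y\tilde p\to0$ in distributions. We differentiate the first in $y$ and let $\la\to0$. The linear term disappears, because $a\ge1$ and $f_s-f_{yy}$ does not depend on $y$. Thus
\[
\bar u\cdot\na\bar u'=f^2\,H\cdot\na'H-f_y\Big(\int_0^yf\,dy_1\Big)(\na'\cdot H)H
\]
is independent of $y$. It vanishes at $y=0$. By \eqref{Binf}, it tends to $\frac12(-s)^{-2a}\na'|H|^2$ as $y\to\infty$. So $|H|$ is constant on $K$.

The function $|H|^2$ is real analytic outside the convex hull of $\supp G$ and tends to zero at infinity. Every component of this exterior set is unbounded, so $H$ vanishes on one of them. But $x'\cdot H>0$ for large $|x'|$, because $\int G>0$. This is a contradiction.

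(ii) The field $\na'h$ is analytic and not identically zero, so it is bounded away from zero on some ball compactly contained in $K\times(0,1)$. On this ball $B$ is bounded, and \eqref{e1} gives $|u|\ge c\tau^{-a}$ for $t$ near $1$. This is not square integrable in $t$ when $a\ge\frac12$. \qed

\end{document}
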